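\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Hel}{\mathcal H}
\newcommand{\la}{\lambda}

\begin{document}

\title[Contact forms and Anosov magnetic flows]
{Contact forms and the cohomological equation of Anosov magnetic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be an Anosov magnetic flow over a closed oriented surface $M$.
Dairbekov and Paternain proved that if the sum of a function and a 1-form on
$M$ is a coboundary for $\phi$, then the function is zero and the form is
exact. We give a short proof. The differential of the transfer function is
expanded in terms of three contact forms, one of them transported by the flow,
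and Stokes' theorem relates the $L^2$ norms of the three coefficients. No
commutator calculation, Jacobi or Riccati equation, or Liv\v sic theorem is
needed. The rigidity of the longitudinal KAM-cocycle follows.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed, connected, oriented Riemannian surface, with area form
$\Omega_a$, Gaussian curvature $K$ and unit sphere bundle $\pi:SM\to M$. Write
$iv$ for the vector obtained from $v$ by a positive quarter turn. Given a smooth
2-form $\Omega=\la\Omega_a$, the unit speed solutions of
\[
\frac{D\dot\gamma}{dt}=\la(\gamma)\,i\dot\gamma
\]
define the {\it magnetic flow} $\phi$ on $SM$. We denote its generator by $F$.

The flow is {\it Anosov} if there is a continuous invariant splitting
$T(SM)=\R F\oplus E^s\oplus E^u$ into line bundles, together with constants
$C,\nu>0$, such that
\[
\|d\phi_t|_{E^s}\|\le Ce^{-\nu t},\qquad
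\|d\phi_{-t}|_{E^u}\|\le Ce^{-\nu t}\qquad(t\ge0).
\]
For a smooth volume preserving Anosov flow on a closed 3-manifold, P.~Foulon and
B.~Hasselblatt \cite{FH} introduced the {\it longitudinal KAM-cocycle}, and
showed that it is a coboundary if and only if $E^s\oplus E^u$ is smooth.
N.S.~Dairbekov and G.P.~Paternain \cite{DP1} determined the magnetic flows for
which this happens, completing the work in \cite{P1,P2}.

\medskip

\noindent{\bf Theorem A.} {\it Assume that the magnetic flow of $(g,\Omega)$ is
Anosov.
\begin{enumerate}
\item For exact $\Omega$, the longitudinal KAM-cocycle is a coboundary precisely
when $\Omega=0$.
\item For non-exact $\Omega$, it is a coboundary precisely when $K$ and $\la$
are both constant.
\end{enumerate}}

\medskip

Both this theorem and the infinitesimal rigidity of the action spectrum
\cite[Theorem C]{DP1} rest on the following statement, which is the central
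result of \cite{DP1}.

\medskip

\noindent{\bf Theorem B.} {\it Assume that the magnetic flow of $(g,\Omega)$ is
Anosov. Let $G$ be a smooth function and $\omega$ a smooth $1$-form on $M$. If
some $u\in C^\infty(SM)$ solves
\begin{equation}\label{coh}
Fu\,(x,v)=G(x)+\omega_x(v),
\end{equation}
then $G=0$ and $\omega$ is exact.}

\medskip

The original proof of Theorem B combines a Pestov identity, an index inequality
along closed orbits and the non-negative Liv\v sic theorem. The simplest earlier
proofs that we know are those based on the Riccati equation. In \cite{DP2} one
derives the Pestov identity from the commutation relations, shows that the slopes
of the weak bundles solve a Riccati equation, and uses them to complete a square
that absorbs the curvature term. (See \cite{PSU} for a short derivation of the
identity in the geodesic case.) D.~Jane and Paternain \cite{JP}, following
V.~Sharafutdinov and G.~Uhlmann \cite{SU}, build the Riccati solution into the
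identity, using the $C^1$ regularity of the weak bundles. The work in higher
dimensions \cite{DP3,DP4,B} also relies on Pestov identities.

Our proof of Theorem B has no curvature term to compute or absorb. The standard
forms $\alpha$ and $\beta$ on $SM$ and the transported form $\phi_t^*\beta$ are
three contact forms with the same volume form. For large $|t|$, equation
(\ref{coh}) says that
\[
du-a_t\,\phi_t^*\beta=\pi^*\omega+G\,\alpha+b_t\,\beta
\]
for some functions $a_t$ and $b_t$. Applying
$\sigma\mapsto\int\sigma\wedge d\sigma$ to both sides gives
\[
\|a_t\|_{L^2}^2=\|G\|_{L^2}^2+\|b_t\|_{L^2}^2 .
\]
Hyperbolicity forces $a_t\to0$ as $t\to\pm\infty$, and the theorem follows.

To see that $a_t\to0$ we need the weak bundles to be transverse to the fibres of
$SM$. This fact \cite{PP,P3} is also an input in \cite{DP1,DP2,JP}. We include a
proof, which is a version of R.~Ma\~n\'e's Maslov cycle argument \cite{Ma} (see
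also \cite[Lemma 4.1]{DP2}). Thus the only result from dynamics that we quote for
Theorem B is that the 3-torus carries no Anosov flow.

The method has several antecedents. Energy identities adapted to pencils of curves
through a point go back to R.G.~Mukhometov \cite{Mu}, for domains with boundary.
Transporting the vertical direction for a long time is E.~Hopf's device
\cite{Ho}, and contact structures tangent to an Anosov flow were studied by
Y.~Mitsumatsu \cite{Mi}. Our identity belongs to the Mukhometov--Pestov family,
and Remark \ref{compare} relates it to the one in \cite{JP}. The contribution of
this note is its finite time form and its derivation.

Section 2 fixes notation and Section 3 proves Theorem B. In Section 4 we deduce
Theorem A by the method of \cite{P2}.

\section{Preliminaries}

Functions on $M$ will be identified with their pullbacks to $SM$. Let $V$ be the
vector field that generates the rotation of the fibres. For
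$\xi\in T_{(x,v)}SM$ put
\[
\alpha(\xi)=\langle d\pi(\xi),v\rangle,\qquad
\beta(\xi)=\langle d\pi(\xi),iv\rangle .
\]
Then $\alpha\wedge\beta=\pi^*\Omega_a$, and the pullback of any 1-form on $M$ is
a pointwise combination of $\alpha$ and $\beta$. The Levi-Civita connection form
$\psi$, with $\psi(V)=1$, completes $\alpha,\beta$ to a coframe satisfying
Cartan's structure equations
\begin{equation}\label{str}
d\alpha=\psi\wedge\beta,\qquad d\beta=-\psi\wedge\alpha,\qquad
d\psi=-K\,\alpha\wedge\beta .
\end{equation}
In particular $\alpha$ and $\beta$ define the same volume form
\[
\Theta:=\alpha\wedge d\alpha=\beta\wedge d\beta=\alpha\wedge\psi\wedge\beta .
\]
We orient $SM$ by $\Theta$, take all integrals over $SM$, and write
$\|f\|^2=\int f^2\,\Theta$ for a function $f$.

The generator $F$ is characterized by $\alpha(F)=1$, $\beta(F)=0$ and
$\psi(F)=\la$. Hence $F$ and $V$ span $\ker\beta$, and
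\[
\iota_F\Theta=d\alpha-\pi^*\Omega .
\]
This form is closed, so $\phi$ preserves $\Theta$.

If a closed 3-manifold carries an Anosov flow, then its fundamental group has
exponential growth \cite{PT}. So if $\phi$ is Anosov, $SM$ is not a 3-torus and
$M$ is not a 2-torus. The Gauss--Bonnet theorem then shows that $K\Omega_a$ spans
$H^2(M,\R)$. Thus there are a constant $\kappa$ and a 1-form $\varrho$ on $M$
such that
\begin{equation}\label{exact}
\Omega=\kappa K\Omega_a+d\varrho,\qquad\text{and hence}\qquad
\iota_F\Theta=d(\alpha+\kappa\psi-\pi^*\varrho).
\end{equation}

Finally, recall that the {\it helicity} of a smooth 1-form $\sigma$ on $SM$ is
$\Hel(\sigma)=\int\sigma\wedge d\sigma$. It obeys the rules
\begin{align}
\Hel(\sigma+\sigma')&=\Hel(\sigma)+\Hel(\sigma')+2\int\sigma'\wedge d\sigma,
\label{sum}\\
\Hel(f\sigma)&=\int f^2\,\sigma\wedge d\sigma\qquad(f\in C^\infty(SM)).
\label{scale}
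\end{align}
The first is Stokes' theorem applied to $\sigma\wedge\sigma'$, and the second
holds because $\sigma\wedge df\wedge\sigma=0$.

\section{Proof of Theorem B}

For $t\in\R$ set
\[
\beta_t=\phi_t^*\beta,\qquad y_t=\beta_t(V).
\]
Since the flow preserves $F$ and $\Theta$, we have $\beta_t(F)=0$ and
$\beta_t\wedge d\beta_t=\Theta$.

\begin{Lemma}\label{identity}
Let $u$ solve {\rm(\ref{coh})}, and let $t$ be a time for which $y_t$ has no
zeros. Put $a_t=Vu/y_t$. Then there is $b_t\in C^\infty(SM)$ such that
\begin{equation}\label{expand}
du-a_t\beta_t=\pi^*\omega+G\alpha+b_t\beta,
\end{equation}
and
\begin{equation}\label{pyth}
\|a_t\|^2=\|G\|^2+\|b_t\|^2 .
\end{equation}
\end{Lemma}

\begin{proof}
The form $du-a_t\beta_t-\pi^*\omega-G\alpha$ vanishes on $F$ by (\ref{coh}), and
on $V$ by the choice of $a_t$. It is therefore a multiple of $\beta$, which
proves (\ref{expand}).

Now take the helicity of both sides of (\ref{expand}), using (\ref{sum}) and
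(\ref{scale}). On the left $du$ is closed, so we get
$\Hel(a_t\beta_t)=\|a_t\|^2$. On the right the term $\pi^*\omega$ can be dropped:
$d\pi^*\omega$ is a multiple of $\alpha\wedge\beta$, so its product with each of
the three terms is zero. Also, $dG$ is a combination of $\alpha$ and $\beta$, so
\[
\beta\wedge d(G\alpha)=\beta\wedge dG\wedge\alpha+G\,\beta\wedge\psi\wedge\beta=0 .
\]
What remains is $\Hel(G\alpha)+\Hel(b_t\beta)=\|G\|^2+\|b_t\|^2$.
\end{proof}

The next lemma shows that all large times are admissible. Its first part is the
known transversality property mentioned in the introduction.

\begin{Lemma}\label{growth}
Suppose that $\phi$ is Anosov. Then
\begin{enumerate}
\item[(a)] $\beta(\xi)\ne0$ for every nonzero $\xi$ in $E^s$ or in $E^u$;
\item[(b)] $|y_t|\to\infty$ uniformly on $SM$ as $t\to\pm\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $E$ be $E^s$ or $E^u$, and let $\T=\R/\pi\Z$. By (\ref{str}),
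$\chi:=L_F\beta=\psi-\la\alpha$. The complex valued form
$\zeta=\chi+\sqrt{-1}\,\beta$ vanishes only on $\R F$, so
\[
\vartheta(p)=\arg\zeta(\xi),\qquad 0\ne\xi\in E(p),
\]
defines a continuous map $\vartheta:SM\to\T$. We must show that it omits the
value $0$.

Since $E$ is invariant, $\vartheta(\phi_tp)=\arg(\phi_t^*\zeta)(\xi)$. Thus
$\vartheta$ has a continuous derivative along the flow, namely
\[
F\vartheta=\operatorname{Im}\frac{(L_F\zeta)(\xi)}{\zeta(\xi)} .
\]
Where $\vartheta=0$ this equals $\chi(\xi)/\chi(\xi)=1$. By compactness there is
an open arc $J\ni0$ such that $F\vartheta>0$ on $\vartheta^{-1}(J)$. Choose a
smooth degree one map $h:\T\to\T$ whose derivative is nonnegative, supported in
$J$ and positive at $0$. Then $w=h\circ\vartheta$ satisfies $Fw\ge0$, with strict
inequality where $\vartheta=0$. So it suffices to prove that
$\int (Fw)\,\Theta=0$.

By uniform approximation, $w=w_0+f$ with $w_0:SM\to\T$ smooth and $f:SM\to\R$
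continuous. The function $Ff=Fw-Fw_0$ is continuous, and its integral is zero
because $\int (f\circ\phi_t)\,\Theta$ does not depend on $t$. Therefore
\[
\int(Fw)\,\Theta=\int(Fw_0)\,\Theta=\int dw_0\wedge\iota_F\Theta=0,
\]
since $dw_0$ is closed and $\iota_F\Theta$ is exact by (\ref{exact}).

(b) Let $V^s$ and $V^u$ be the components of $V$ in $E^s$ and $E^u$, so that
\begin{equation}\label{yt}
y_t=\beta(d\phi_tV^s)+\beta(d\phi_tV^u).
\end{equation}
As $y_0=0$, part (a) shows that if one of $V^s,V^u$ vanishes at a point, then so
does the other. This is impossible, since $V\notin\R F$. By compactness, $|V^s|$,
$|V^u|$ and the norms of $\beta|_{E^s}$ and $\beta|_{E^u}$ are bounded away from
zero. Hence, as $t\to+\infty$ or $t\to-\infty$, one term in (\ref{yt}) tends
uniformly to zero and the modulus of the other tends uniformly to infinity.
\end{proof}

We can now prove Theorem B. By Lemma \ref{growth}, Lemma \ref{identity} applies
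for all large $|t|$, and $\|a_t\|\to0$ as $t\to\pm\infty$. From (\ref{pyth}) we
get $G=0$ and $\|b_t\|\to0$. Equation (\ref{expand}) becomes
\[
\eta:=du-\pi^*\omega=a_t\beta_t+b_t\beta ,
\]
where $\eta$ does not depend on $t$. The restrictions $\beta_t|_{E^s}$ are
uniformly bounded for $t\ge0$. So for large positive $t$ the pointwise norm of
$\eta|_{E^s}$ is at most a fixed multiple of $|a_t|+|b_t|$, which tends to zero
in $L^2$. By continuity, $\eta$ vanishes on $E^s$. Letting $t\to-\infty$ shows in
the same way that $\eta$ vanishes on $E^u$. Since also $\eta(F)=0$, we conclude
that $du=\pi^*\omega$.

In particular $Vu=0$. Thus $u=f\circ\pi$ for a smooth function $f$ on $M$, and
$\omega=df$. \qed

\begin{Remark}\label{compare}
Let $Y_t$ be the vector field with $\alpha(Y_t)=\beta_t(Y_t)=0$ and
$\beta(Y_t)=1$. Evaluating (\ref{expand}) on it gives $b_t=Y_tu-VFu$. As
$t\to\pm\infty$, $Y_t$ converges to a section $Y$ of one of the weak bundles, and
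(\ref{pyth}) becomes $\|G\|^2+\|Yu-VFu\|^2=0$. For solutions of (\ref{coh}), this
is the identity obtained in \cite[Section 3]{JP} from the modified Pestov
identity and the Riccati equation.
\end{Remark}

\section{Proof of Theorem A}

By the theorem of Foulon and Hasselblatt quoted in the introduction, we have to
decide when $E^s\oplus E^u$ is smooth. We keep the notation of (\ref{exact}), in
which $\Omega$ is exact if and only if $\kappa=0$. Observe that a continuous
$\phi$-invariant 1-form vanishes on $E^s\oplus E^u$, since each of the two
bundles is contracted in one direction of time.

Suppose first that $\Omega=0$, or that $K$ and $\la$ are constant. Then we may
take $\varrho=0$. The nowhere vanishing form $\tau=\alpha+\kappa\psi$ satisfies
$\iota_Fd\tau=0$, and $\tau(F)=1+\kappa\la$ is constant. So $\tau$ is invariant,
and $E^s\oplus E^u=\ker\tau$ is smooth.

Conversely, suppose that $E^s\oplus E^u$ is smooth, and let $\tau$ be the 1-form
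with this kernel and with $\tau(F)=1$. It is smooth and invariant, so
$\iota_Fd\tau=0$. Hence $d\tau=k\,\iota_F\Theta$ for a smooth invariant function
$k$. The invariant form $dk$ vanishes on $F$ and on $E^s\oplus E^u$, so $k$ is
constant. By (\ref{exact}), the form $\tau-k(\alpha+\kappa\psi-\pi^*\varrho)$ is
closed. Since $M$ is not a torus, the Gysin sequence shows that
$\pi^*:H^1(M,\R)\to H^1(SM,\R)$ is onto. Thus
\[
\tau-k(\alpha+\kappa\psi-\pi^*\varrho)=\pi^*\delta+du
\]
for a closed 1-form $\delta$ on $M$ and some $u\in C^\infty(SM)$. Evaluation on
$F$ yields
\[
Fu=1-k(1+\kappa\la)+(k\varrho-\delta)_x(v).
\]
Theorem B now gives $k(1+\kappa\la)=1$ and $k\,d\varrho=0$. By the first
equality, $k\neq0$ and $\kappa\la$ is constant. The second then gives
$d\varrho=0$, that is, $\la=\kappa K$. If $\kappa=0$, we obtain $\Omega=0$. If
$\kappa\ne0$, both $\la$ and $K$ are constant. \qed

\end{document}
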